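# New bounds for the uniform exponent of polynomial approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniform exponent of cubic approximation of a transcendental real number $\xi$ satisfies $\widehat\omega_3(\xi)\le(9+\sqrt{57})/4=4.137\ldots$, which improves Poëls' bound $2+\sqrt5=4.236\ldots$. In arbitrary degree $n$, we give a lower bound for $\omega_n(\xi)-\widehat\omega_n(\xi)$ that is quadratic in $\widehat\omega_n(\xi)-n$. When this excess is large, the bound is stronger than the inequality of Marnat and Moshchevitin, which is optimal for general points of $\mathbb R^n$.

**MSC 2020**: 11J13 (Primary), 11J82 (Secondary).

**Keywords**: exponents of Diophantine approximation, uniform approximation, minimal polynomials, Bezoutians.

## 1. Introduction

Let $\xi$ be a transcendental real number and let $n$ be a positive integer. Write $\|P\|$ for the largest absolute value of the coefficients of a polynomial $P$. Gelfond's transcendence criterion in bounded degree concerns the following problem.

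**Problem $E_{\omega,H}$:** Given $\omega>0$ and $H\ge1$, find a non-zero $P\in\mathbb Z[X]$ of degree at most $n$ such that
$$\|P\|\le H\quad\text{and}\quad |P(\xi)|\le H^{-\omega}.$$

The uniform exponent $\widehat\omega_n(\xi)$ is the supremum of the numbers $\omega$ for which this problem is solvable for all large $H$. Requiring only an unbounded set of values of $H$ gives the ordinary exponent $\omega_n(\xi)$. We have $\widehat\omega_n(\xi)\le\omega_n(\xi)$ and
$$n\le\widehat\omega_n(\xi)\le 2n-1,$$
by Dirichlet's theorem and a 1969 theorem of Davenport and Schmidt [5]. We refer to [2] for a survey.

The largest value of $\widehat\omega_2$ is $(3+\sqrt5)/2$, by work of Arbour and Roy [1], [9]. The supremum of $\widehat\omega_n$ is unknown for every $n\ge3$. In the first open case, Bugeaud and Schleischitz [3] proved that $\widehat\omega_3(\xi)\le3+\sqrt2$. This was improved by Schleischitz [11] and by Poëls [8], who obtained the best bound so far,
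$$\widehat\omega_3(\xi)\le2+\sqrt5=4.236\ldots$$
Poëls expected that this bound is not optimal. Our main result confirms this.

**Theorem 1.1.** *For each transcendental real number $\xi$, we have*
$$\widehat\omega_3(\xi)\le\frac{9+\sqrt{57}}4=4.137\ldots$$

We do not determine the supremum of $\widehat\omega_3$. Nor do we reach the bound $2n-2$, which is proved in [8] for $n\ge4$.

Several upper bounds for $\widehat\omega_n$ rest on a lower bound for the ratio $\omega_n/\widehat\omega_n$. Marnat and Moshchevitin [7] proved that this ratio is at least the positive root $G$ of
$$1+G+\dots+G^{n-1}=\widehat\omega_n.$$
Their result applies to all linear forms with $\mathbb Q$-linearly independent coefficients. In that generality it is optimal, with equality for the regular graphs of Schmidt and Summerer in parametric geometry of numbers. For the successive powers of one number, we prove the following.

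**Theorem 1.2.** *Let $\xi$ be a transcendental real number, and suppose that $\theta=\widehat\omega_n(\xi)-n$ is at least $3$. Then*
$$\omega_n(\xi)-\widehat\omega_n(\xi)\ge\frac{(\theta+1)(\theta+5)}{8n+2\theta}.$$

Since $\theta\le n-1$, the right-hand side exceeds $\theta^2/(10n)$. On the other hand, $G-1\le 2\theta/(n(n-1))$, so the lower bound given by [7] is at most $4\theta/(n-1)$. Thus equality in [7] is impossible for $(\xi,\dots,\xi^n)$ as soon as $\theta\ge41$.

For large $n$, Poëls [8] proved that $\widehat\omega_n(\xi)\le2n-\frac13n^{1/3}$. Under an additional hypothesis, Theorem 1.2 yields a saving proportional to $n$.

**Corollary 1.3.** *If $n\ge4$ and $\omega_n(\xi)>\omega_{n-1}(\xi)$, then $\widehat\omega_n(\xi)\le1.96\,n$.*

In Section 2 we recall the properties of minimal polynomials. In Section 3 we attach a linear polynomial to each independent triple of consecutive cubic minimal polynomials, and we show that two successive ones are not proportional. Theorem 1.1 is proved in Section 4, and the other two results in Section 5. Section 6 contains some open questions.

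## 2. Minimal polynomials

We write $f\ll g$ when $f\le Cg$ for a constant $C$ depending only on $\xi$ and on the fixed degrees and exponents. We write $f\asymp g$ when $f\ll g\ll f$. We use freely Gelfond's lemma $\|FG\|\asymp\|F\|\,\|G\|$.

We identify $\mathbb R[X]_{\le m}$ with $\mathbb R^{m+1}$. Computing in the basis of the powers of $X-\xi$ gives
$$|\det(F_0,\dots,F_m)|\ll\sum_{j=0}^m|F_j(\xi)|\prod_{i\ne j}\|F_i\|\tag{2.1}$$
for all $F_0,\dots,F_m\in\mathbb R[X]_{\le m}$.

A sequence of *minimal polynomials* in degree $n$ is a sequence $(P_i)_{i\ge0}$ of non-zero elements of $\mathbb Z[X]_{\le n}$ such that

- $\|P_0\|<\|P_1\|<\cdots$ and $|P_0(\xi)|>|P_1(\xi)|>\cdots$;
- each non-zero $P\in\mathbb Z[X]_{\le n}$ with $|P(\xi)|<|P_i(\xi)|$ satisfies $\|P\|\ge\|P_{i+1}\|$.

No two of these polynomials are proportional. If $0<\omega<\widehat\omega_n(\xi)$, then for all large $i$ we have
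$$|P_i(\xi)|\le\|P_{i+1}\|^{-\omega}.\tag{2.2}$$

The following facts go back to Davenport and Schmidt [4]; see [8, Lemmas 3.1, 3.2 and 3.4].

**Lemma 2.1.** *Suppose that $n\ge2$.*

(a) *The pair $(P_i,P_{i+1})$ is a basis of the lattice of integer polynomials in the plane that it spans.*

(b) *If $i<j$ and $P_i,\dots,P_j$ span a plane, then $\|P_{i+1}\|\,|P_i(\xi)|\asymp\|P_j\|\,|P_{j-1}(\xi)|$.*

(c) *For infinitely many $i$, the polynomials $P_{i-1},P_i,P_{i+1}$ are linearly independent.*

We also need the case $n=3$, $d=2$ of [8, Lemma 5.2], whose proof follows [5].

**Lemma 2.2.** *If $\widehat\omega_3(\xi)>4$, then each non-zero $R\in\mathbb Z[X]$ of degree $e\le2$ satisfies $|R(\xi)|\gg\|R\|^{-e-2}$.*

## 3. A sequence of linear polynomials

### 3.1. The setting

In this section and the next, we take $n=3$ and suppose that Theorem 1.1 fails for $\xi$. We fix a real number $c$ with
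$$\frac{1+\sqrt{57}}4<c<\widehat\omega_3(\xi)-2.$$
Then (2.2) holds with $\omega=c+2$, and
$$c>2.137,\qquad 2c^2-7>c.\tag{3.1}$$

By Lemma 2.2, a polynomial $P\in\mathbb Z[X]_{\le3}$ whose irreducible factors have degree at most $2$ satisfies $|P(\xi)|\gg\|P\|^{-4}$. After discarding finitely many terms, we may therefore assume that all the $P_i$ satisfy (2.2), have degree $3$ and are irreducible over $\mathbb Q$. In particular, they are pairwise coprime.

Let $i_1<i_2<\cdots$ be all the indices given by Lemma 2.1(c). We set
$$Q_k=P_{i_k},\qquad Q_k^{\pm}=P_{i_k\pm1},\qquad H_k=\|Q_k\|,$$
so that $\|Q_k^-\|<H_k<\|Q_k^+\|\le H_{k+1}$. The real plane
$$V_k=\langle Q_k,Q_k^+\rangle=\langle Q_k,Q_{k+1}\rangle=\langle Q_{k+1}^-,Q_{k+1}\rangle$$
contains none of $Q_k^-$, $Q_{k-1}$, $Q_{k+1}^+$. By (2.2) and Lemma 2.1(b),
$$|Q_k^-(\xi)|\le H_k^{-c-2},\qquad H_k|Q_k^+(\xi)|\le\|Q_k^+\|\,|Q_k(\xi)|\ll H_{k+1}^{-c-1}.\tag{3.2}$$

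We attach two objects to $V_k$. The first is the linear form on $\mathbb R[X]_{\le4}$ defined by
$$\varphi_k(F)=\det(Q_k,XQ_k,Q_k^+,XQ_k^+,F).$$
It has integer coefficients. Since $Q_k$ and $Q_k^+$ are coprime cubics, it is non-zero and its kernel is $V_k+XV_k$. By (2.1) and (3.2),
$$|\varphi_k(F)|\ll M_k|F(\xi)|+L_k\|F\|,\quad\text{where } M_k=H_k^2H_{k+1}^2,\quad L_k=H_kH_{k+1}^{-c}.\tag{3.3}$$

The second is the Bezoutian
$$B_k(X,Y)=\frac{Q_k(X)Q_k^+(Y)-Q_k(Y)Q_k^+(X)}{X-Y}\in\mathbb Z[X,Y].$$
It is symmetric and has degree at most $2$ in each variable. By (3.2),
$$\|B_k\|\ll H_kH_{k+1},\qquad\|B_k(X,\xi)\|\ll H_{k+1}^{-c-1}.\tag{3.4}$$

**Lemma 3.1.** *If $R\in\mathbb R[X]_{\le3}$ satisfies $\varphi_k(R)=\varphi_k(XR)=0$, then $R\in V_k$.*

**Proof.** Write $R=EQ_k+FQ_k^+$ and $XR=E_1Q_k+F_1Q_k^+$, where $E,F,E_1,F_1$ have degree at most $1$. Then $(XE-E_1)Q_k=(F_1-XF)Q_k^+$. As $Q_k$ and $Q_k^+$ are coprime cubics, this gives $E_1=XE$ and $F_1=XF$. So $E$ and $F$ are constants. $\square$

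We set
$$\rho_k=\frac{\log H_{k+1}}{\log H_k},\qquad\rho=\liminf_{k\to\infty}\rho_k\ge1.$$
The next lemma uses the resultant and a generalized resultant, as in [8] and [11]. By themselves, the two estimates (3.5) yield the bound $2+\sqrt5$.

**Lemma 3.2.** *We have*
$$H_{k+1}^{c-1}\ll H_k^2\quad\text{and}\quad H_{k+1}^c\ll H_kH_{k+2}.\tag{3.5}$$
*Consequently,*
$$1.44<\rho\le\limsup_{k\to\infty}\rho_k\le\frac2{c-1}<\min\Big\{1.76,\ \frac{2c+1}3\Big\}.\tag{3.6}$$

**Proof.** Apply (2.1) and (3.2) to the Sylvester determinant of $Q_k$ and $Q_k^+$, which is a non-zero integer. This gives $1\ll M_kH_{k+1}^{-c-1}$, which is the first estimate.

Lemma 3.1 with $R=Q_{k+1}^+$, together with (3.3), gives
$$1\ll M_kH_{k+1}^{-c-2}+L_kH_{k+2}.$$
The first term tends to $0$ because $c>2$, and the second estimate follows.

From (3.5) we get $\limsup\rho_k\le2/(c-1)$ and $\rho+1/\rho\ge c$. Since $1.44+1/1.44<2.137$, the inequalities (3.6) follow from (3.1). $\square$

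### 3.2. The polynomials $A_k$

We define
$$A_k=\varphi_k(Q_k^-)\,X-\varphi_k(XQ_k^-)\in\mathbb Z[X].$$
Auxiliary points of $\mathbb Z^2$ built from determinants also occur in Roy's work [10] on simultaneous approximation in degree $3$.

**Lemma 3.3.** *For each large $k$, the polynomial $A_k$ has degree $1$ and satisfies*
$$\|A_k\|\ll H_k^{-c}H_{k+1}^2,\qquad|A_k(\xi)|\ll H_{k-1}H_kH_{k+1}^{-c}.\tag{3.7}$$
*Moreover, $\varphi_k(A_kF)=0$ for each $F\in V_{k-1}+V_k$.*

**Proof.** The last assertion holds for $F\in V_k$, and for $F=Q_k^-$ by the definition of $A_k$. By Lemma 3.1 we have $A_k\ne0$. By (3.2) and (3.3),
$$\|A_k\|\ll M_kH_k^{-c-2}+L_kH_k\ll H_k^{-c}H_{k+1}^2.$$

Let $S=Q_k^--tQ_k$ be the component of $Q_k^-$ orthogonal to $Q_k$. By Lemma 2.1(a), the pairs $(Q_k^-,Q_k)$ and $(Q_{k-1},Q_{k-1}^+)$ are bases of the same lattice. Hence $\|S\|H_k\ll H_{k-1}H_k$. Since $\varphi_k$ vanishes at $Q_k$ and $XQ_k$, we obtain
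$$|A_k(\xi)|=|\varphi_k((X-\xi)S)|\ll L_kH_{k-1}.$$
This proves (3.7). Finally, $A_k(\xi)$ tends to $0$, so $A_k$ is not constant for large $k$. $\square$

Combining (3.7) with the second estimate of (3.5), we get
$$|A_{k+1}(\xi)|\ll H_k^{c+1}H_{k+1}^{1-c^2}.\tag{3.8}$$

**Proposition 3.4.** *For each large $k$, the polynomials $A_k$ and $A_{k+1}$ are linearly independent.*

**Proof.** Suppose that both are integer multiples of a primitive polynomial $\ell=qX-p$, and put $r=p/q$. Then $|q|\asymp\|\ell\|$, and (3.7) and (3.8) give
$$\|\ell\|\ll H_k^{-c}H_{k+1}^2,\qquad|\ell(\xi)|\ll H_k^{c+1}H_{k+1}^{1-c^2}.\tag{3.9}$$
We construct one polynomial $T$ of degree at most $2$ in two ways. The first controls its height, and the second its value at $\xi$.

The polynomial
$$(X-r)B_k(X,r)=Q_k^+(r)Q_k-Q_k(r)Q_k^+$$
is a non-zero element of $V_k$, because $Q_k(r)\neq0$. Let $T$ be the primitive part of $q^2B_k(X,r)\in\mathbb Z[X]_{\le2}$. Then $\ell T\in V_k$, and (3.4) gives
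$$1\le\|T\|\ll q^2H_{k+1}^{-c-1}+q^2|r-\xi|H_kH_{k+1}.$$
The first term is $\ll H_k^{-2c}H_{k+1}^{3-c}$, which tends to $0$ by (3.6). Thus
$$\|T\|\ll\|\ell\|\,|\ell(\xi)|\,H_kH_{k+1}.\tag{3.10}$$

Now consider the linear form $\nu(F)=\det(Q_k^-,Q_k,Q_k^+,F)$ on $\mathbb R[X]_{\le3}$, whose kernel is $V_{k-1}+V_k$. By Lemma 3.3, the form $F\mapsto\varphi_k(\ell F)$ vanishes on this kernel. This form is non-zero: otherwise $\ker\varphi_k$ would consist of the multiples of $\ell$, although it contains the irreducible cubic $Q_k$. So the two forms are proportional. Since $\ell T\in V_k$, it follows that
$$\nu(T)=\nu(XT)=0.$$

Put $\nu_j=\nu(X^j)\in\mathbb Z$. The vectors $(\nu_0,\nu_1,\nu_2)$ and $(\nu_1,\nu_2,\nu_3)$ are linearly independent. Otherwise $\ker\nu$ would equal $E\,\mathbb R[X]_{\le2}$ for some non-zero $E\in\mathbb Q[X]_{\le1}$, and it could not contain $Q_k$. Both vectors are orthogonal to $T$, so
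$$T^*=\begin{vmatrix}1&X&X^2\\ \nu_0&\nu_1&\nu_2\\ \nu_1&\nu_2&\nu_3\end{vmatrix}$$
is a non-zero integer multiple of $T$.

Column operations give $T^*(\xi)=e_0e_2-e_1^2$, where $e_j=\nu(X^j(X-\xi))$. By (2.1) and (3.2), we have $|e_j|\ll H_k^{-c-1}H_{k+1}$. Hence
$$|T(\xi)|\ll H_k^{-2c-2}H_{k+1}^2.\tag{3.11}$$

**First case.** Suppose that $T(r)\ne0$. Then (3.9), (3.10) and (3.11) give
$$1\le|q^2T(r)|\ll\|\ell\|^2|T(\xi)|+\|\ell\|\,|\ell(\xi)|\,\|T\|\ll H_k^{-4c-2}H_{k+1}^6+H_k^3H_{k+1}^{7-2c^2}.\tag{3.12}$$
The first term tends to $0$ because $\limsup\rho_k<(2c+1)/3$. So does the second, because $(2c^2-7)\rho>2.137\times1.44>3$. This is impossible for large $k$.

**Second case.** Suppose that $T(r)=0$. By Gauss's lemma, $T=\ell\ell_1$ with $\ell_1\in\mathbb Z[X]_{\le1}$. From (3.10) we get $\|\ell_1\|\ll|\ell(\xi)|H_kH_{k+1}$. Lemma 2.2 then yields
$$1\ll|\ell_1(\xi)|\,\|\ell_1\|^3\ll|T(\xi)|\,|\ell(\xi)|^2H_k^3H_{k+1}^3\ll H_k^3H_{k+1}^{7-2c^2}.$$
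As before, this is impossible for large $k$. $\square$

## 4. Proof of Theorem 1.1

We deduce two inequalities between four consecutive heights from Proposition 3.4, and then show that they are incompatible with (3.6).

**Lemma 4.1.** *For each large $k$, we have $H_{k+1}^{2c}\ll H_{k-1}H_kH_{k+2}^2$.*

**Proof.** By Proposition 3.4 and the estimates (2.1), (3.7) and (3.8),
$$1\le|\det(A_k,A_{k+1})|\ll H_{k-1}H_kH_{k+1}^{-2c}H_{k+2}^2+H_kH_{k+1}^{3-c^2}.$$
The last term tends to $0$ since $c^2>4$. $\square$

The second inequality comes from a product of three symmetric matrices: the matrix of $B_{k+1}$, with the Hankel matrix of $\varphi_k$ on each side. This is an analogue, for matrices of size $3$, of Roy's bracket $[\mathbf x,\mathbf x,\mathbf y]$ from [9].

**Lemma 4.2.** *For each large $k$, we have $H_{k+1}^{2c-1}\ll H_{k-1}H_k^2H_{k+2}$.*

**Proof.** Write $Q=Q_{k+1}$, and let $\alpha_1,\alpha_2,\alpha_3$ be its roots. Recall that
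$$\sum_{j=1}^3\frac1{Q'(\alpha_j)}=\sum_{j=1}^3\frac{\alpha_j}{Q'(\alpha_j)}=0.\tag{4.1}$$
The kernel of $\varphi_k$ is spanned by $Q_k,XQ_k,Q,XQ$. So there is a constant $\kappa\ne0$ such that
$$\varphi_k(F)=\kappa\sum_{j=1}^3\frac{F(\alpha_j)}{Q_k(\alpha_j)Q'(\alpha_j)}.$$
We define another linear form on $\mathbb R[X]_{\le4}$ by
$$\chi(F)=\kappa^2\sum_{j=1}^3\frac{F(\alpha_j)\,Q_{k+1}^+(\alpha_j)}{Q_k(\alpha_j)^2\,Q'(\alpha_j)}.$$
We have $B_{k+1}(\alpha_i,\alpha_j)=0$ for $i\ne j$, and $B_{k+1}(\alpha_j,\alpha_j)=Q'(\alpha_j)Q_{k+1}^+(\alpha_j)$. Hence, for all $F,G\in\mathbb R[X]_{\le2}$,
$$\chi(FG)=(\varphi_k\otimes\varphi_k)\big(F(X)G(Y)B_{k+1}(X,Y)\big).\tag{4.2}$$
Taking monomials for $F$ and $G$ shows that $\chi$ has integer coefficients.

We claim that $\chi(Q_{k-1})$ and $\chi(XQ_{k-1})$ are not both zero. Suppose that they are. Comparing with (4.1), we see that $Q_{k-1}Q_{k+1}^+/Q_k^2$ takes the same value $t$ at $\alpha_1,\alpha_2,\alpha_3$. By Lemma 3.3, there are $C,C_1\in\mathbb R[X]_{\le1}$ such that
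$$A_kQ_{k-1}\equiv CQ_k,\qquad A_{k+1}Q_k\equiv C_1Q_{k+1}^+\pmod Q.$$
The polynomial $tA_kC_1-CA_{k+1}$ then vanishes at the three roots of $Q$. As its degree is at most $2$, it is zero. By Proposition 3.4, it follows that $C=bA_k$ for some $b\in\mathbb R$. Since $A_k$ is prime to $Q$, we get $Q_{k-1}\equiv bQ_k\pmod Q$. This contradicts $Q_{k-1}\notin V_k$ and proves the claim.

To estimate $\chi$, write
$$B_{k+1}=\sum_{0\le i,j\le2}b_{ij}(X-\xi)^i(Y-\xi)^j,\qquad f_i=\varphi_k\big((X-\xi)^i\big).$$
By (3.4), we have $|b_{ij}|\ll H_{k+1}H_{k+2}$ for all $i,j$, and $|b_{ij}|\ll H_{k+2}^{-c-1}$ when $ij=0$. By (3.3), we have $|f_0|\ll M_k$ and $|f_i|\ll L_k$ for $1\le i\le4$. For $0\le u,v\le2$, formula (4.2) gives
$$\chi\big((X-\xi)^{u+v}\big)=\sum_{i,j}b_{ij}f_{u+i}f_{v+j}.$$
Since $M_kH_{k+2}^{-c-1}\le L_kH_{k+1}H_{k+2}$, each term is $\ll L_k^2H_{k+1}H_{k+2}$, except for $b_{00}f_0^2$ when $u=v=0$. Therefore
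$$|\chi(F)|\ll M_k^2H_{k+2}^{-c-1}|F(\xi)|+L_k^2H_{k+1}H_{k+2}\|F\|.$$

By (3.2), we have $|Q_{k-1}(\xi)|\ll H_{k-1}^{-1}H_k^{-c-1}$. Applying the last estimate to $Q_{k-1}$ and $XQ_{k-1}$, and using the claim, we obtain
$$1\ll H_{k-1}^{-1}H_k^{3-c}H_{k+1}^4H_{k+2}^{-c-1}+H_{k-1}H_k^2H_{k+1}^{1-2c}H_{k+2}.$$
For large $k$, (3.1) and (3.6) give $H_{k-1}\ge H_k^{1/2}$ and $H_{k+2}^{c+1}\ge H_{k+1}^{4.5}$. The first term is thus at most $H_k^{0.4}H_{k+1}^{-0.5}$, which tends to $0$. The lemma follows. $\square$

We can now conclude. Take logarithms in Lemmas 4.1 and 4.2, divide by $\log H_{k+1}$, and let $k$ tend to infinity along a subsequence for which $\rho_{k+1}$ tends to $\rho$. We find
$$2c\le2\rho+\frac1\rho+\frac1{\rho^2}\qquad\text{and}\qquad2c\le1+\rho+\frac2\rho+\frac1{\rho^2}.\tag{4.3}$$
Both right-hand sides are convex functions of $\rho$, and both equal $2+\sqrt5$ at the golden ratio $\gamma=(1+\sqrt5)/2$. The first is less than $4.06$ at $\rho=1.44$, and the second is less than $4.22$ at $\rho=1.76$.

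By (3.6), we have $1.44<\rho<1.76$. Using the first inequality of (4.3) if $\rho\le\gamma$ and the second if $\rho\ge\gamma$, we get
$$2c\le2+\sqrt5<4.24.$$
This contradicts (3.1), and Theorem 1.1 is proved. $\square$

## 5. Proof of Theorem 1.2

The idea is to expand an arbitrary real number along the values $P_i(\xi)$, as in an Ostrowski expansion, with polynomials of small degree as digits.

Let $\widehat\lambda_m(\xi)$ be the supremum of the numbers $\lambda$ such that the system
$$|y_0|\le Y,\qquad\max_{1\le j\le m}|y_0\xi^j-y_j|\le Y^{-\lambda}$$
has a non-zero integer solution for each large $Y$. Refining [5], Laurent [6] proved that $\widehat\lambda_{2k-1}(\xi)\le1/k$ for $k\ge2$. This also holds for $k=1$, since $\widehat\lambda_1(\xi)=1$. We fix an integer $k\ge1$ and put $m=2k-1$.

**Lemma 5.1.** *Let $0<\sigma<k$. There are arbitrarily large $Z$ with the following property. For each real number $t$ with $|t|\le Z$, some $D\in\mathbb Z[X]_{\le m}$ satisfies*
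$$\|D\|\ll Z\quad\text{and}\quad|D(\xi)-t|\le Z^{-\sigma}.$$

**Proof.** Choose $\tau$ with $\sigma<\tau<k$. For arbitrarily large $Z$, the convex body defined by $|y_0|\le Z^\tau$ and $\max_j|y_0\xi^j-y_j|\le Z^{-1}$ contains no non-zero integer point. By Mahler's duality, the last minimum of the convex body
$$\Big\{D=\sum_{j=0}^ma_jX^j\ ;\ |a_1|,\dots,|a_m|\le Z,\ |D(\xi)|\le Z^{-\tau}\Big\}$$
is then $\ll1$. So every translate of a suitable bounded multiple of this body contains an integer point. We take the translate by the constant polynomial $t$. $\square$

We may assume that $\omega_n(\xi)$ is finite. Fix $0<\omega<\widehat\omega_n(\xi)$ and $\Omega>\omega_n(\xi)$. Let $(P_i)_{i\ge0}$ be a sequence of minimal polynomials in degree $n$. After changing signs and discarding finitely many terms, we have
$$\|P_i\|^{-\Omega}\le P_i(\xi)\le\|P_{i+1}\|^{-\omega}\qquad(i\ge0).$$
For $i<j$ we have $0<(P_i-P_j)(\xi)<P_i(\xi)$, so that $\|P_i-P_j\|>\|P_i\|$. Hence each interval $[x,2x]$ contains a bounded number of the heights $\|P_i\|$. It follows that $\sum_{i\le N}\|P_i\|\ll\|P_N\|$ for each $N$.

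Let $\sigma$ and $Z$ be as in Lemma 5.1, with $Z$ large. Define $H$ by $H^{\Omega-\omega}=Z^{\sigma+1}$, and $N$ by $\|P_N\|\le H<\|P_{N+1}\|$. Then
$$\frac{P_i(\xi)}{P_{i+1}(\xi)}\le\|P_{i+1}\|^{\Omega-\omega}\le Z^{\sigma+1}\qquad(0\le i<N).\tag{5.1}$$

Let $t_0\in[0,1]$. Since $Z$ is large, we have $|t_0|\le ZP_0(\xi)$. Suppose that $|t_i|\le ZP_i(\xi)$ for some $i\le N$. Lemma 5.1, applied to $t_i/P_i(\xi)$, provides a polynomial $D_i$ such that
$$t_{i+1}=t_i-D_i(\xi)P_i(\xi)\quad\text{satisfies}\quad|t_{i+1}|\le Z^{-\sigma}P_i(\xi).$$
If $i<N$, then (5.1) gives $|t_{i+1}|\le ZP_{i+1}(\xi)$, and we can continue. In the end, the polynomial $F=\sum_{i=0}^ND_iP_i\in\mathbb Z[X]_{\le n+m}$ satisfies
$$\|F\|\ll HZ,\qquad|F(\xi)-t_0|\le Z^{-\sigma}H^{-\omega}.$$

There are $\ll(HZ)^{n+m}$ integer polynomials of degree at most $n+m$ and height $\ll HZ$ whose value at $\xi$ lies in $[-1,2]$. As $t_0\in[0,1]$ is arbitrary, we deduce that $Z^\sigma H^\omega\ll(HZ)^{n+m}$. Letting $Z$ tend to infinity gives
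$$\omega\le n+m+\frac{(n+m-\sigma)(\Omega-\omega)}{\sigma+1}.$$
We now let $(\omega,\Omega,\sigma)$ tend to $(\widehat\omega_n(\xi),\omega_n(\xi),k)$. For each integer $k\ge1$, we obtain
$$\omega_n(\xi)-\widehat\omega_n(\xi)\ge\frac{(k+1)(\theta+1-2k)}{n+k-1}.$$

Since $\theta\ge3$, we may choose $k\ge1$ with $|k+1-(\theta+3)/4|\le1/2$. The numerator is then at least $(\theta+3)^2/8-1/2=(\theta+1)(\theta+5)/8$, and the denominator is at most $n+\theta/4$. This proves Theorem 1.2. $\square$

**Proof of Corollary 1.3.** If $\theta<3$, there is nothing to prove, so suppose that $\theta\ge3$. Bugeaud and Schleischitz [3, Theorem 2.2] showed that the condition $\omega_n(\xi)>\omega_{n-1}(\xi)$ implies
$$\widehat\omega_n(\xi)\le n+(n-1)\frac{\widehat\omega_n(\xi)}{\omega_n(\xi)}.$$
This gives $\omega_n(\xi)-\widehat\omega_n(\xi)\le(n^2-\theta^2)/\theta$. By Theorem 1.2, we get $\theta^3\le10n(n^2-\theta^2)$, which forces $\theta<0.96\,n$. $\square$

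## 6. Final remarks and open questions

The constant of Theorem 1.1 is dictated by the first term on the right of (3.12). The inequalities (4.3) correspond to the smaller value $3+\sqrt5/2=4.118\ldots$, but we have not been able to prove Proposition 3.4 in the range between these two values. Does the bound $\widehat\omega_3(\xi)\le4$ hold for each transcendental real number $\xi$?

Theorem 1.2 gives no information when $\omega_n(\xi)$ is much larger than $n$, and the hypothesis of Corollary 1.3 serves only to exclude this situation. Can that hypothesis be removed?
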